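\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}[1]{{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\title{Universality of randomized subspace iteration:\\ Canonical angles and unitarily invariant norms for sparse starting guesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp theory of randomized subspace iteration assumes a Gaussian starting guess, although much cheaper starting guesses are observed to work equally well. We prove that the distribution of the error is universal. Let the starting guess have $\ell$ columns and independent entries, for example random signs with an average of only $(\eps^{-1}\log 2\ell)^{C}$ nonzeros per row. First, each canonical angle between the exact and the computed singular subspaces has the same distribution as for a Gaussian starting guess, up to a factor $1+\eps$ and a probability $\eps$. Second, the same holds for the low-rank approximation error in every unitarily invariant norm. Third, it holds for each computed singular value. The results apply to every real input matrix, every number of iterations and every amount of oversampling, including none. They follow from a universality theorem for the inertia of a sketched quadratic form.
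\end{abstract}

\section{Introduction}

Randomized subspace iteration is a standard method for computing low-rank approximations and dominant singular subspaces~\cite{HMT,MT}. For a target rank $k$, it multiplies the matrix $A$ by a random starting guess $\Omega$ with $\ell=k+\rho$ columns, refines the product by a few power steps, and projects $A$ onto the resulting range. The oversampling parameter $\rho$ is often a small constant.

The analysis of the method has a structural stage, which holds for any $\Omega$, and a probabilistic stage. Saibaba~\cite{Sai} developed the structural stage for all canonical angles and all unitarily invariant norms. He carried out the probabilistic stage for Gaussian matrices and left other distributions aside. The sharp Gaussian results rest on rotation invariance. Other distributions are usually treated through subspace embeddings, which require $\rho$ to be at least proportional to $k$ and give only upper bounds.

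Experiments suggest that much more is true: for $\ell$ not too small, sign matrices and very sparse matrices produce the same errors as Gaussian matrices. Epperly and Webber~\cite{EW} document this universality and ask for a theory of it. This paper proves it for starting guesses with independent entries, on every input matrix.

\subsection{Contributions and overview of paper}

\textbf{Canonical angles.} Section~\ref{sec:angles} shows that each canonical angle, and each unitarily invariant norm of the sines of the angles, is distributed as in the Gaussian case up to a relative error $\eps$. A polylogarithmic number of nonzeros per row suffices. There is no assumption on gaps, coherence, stable rank or oversampling, and no dependence on the size of $A$.

\textbf{Low-rank approximation.} Section~\ref{sec:lowrank} gives the same conclusion for the approximation error in any unitarily invariant norm. Gaussian upper and lower tail bounds therefore transfer to sparse starting guesses with their constants.

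\textbf{Singular values.} The same section treats each singular value of the approximation and of the residual.

\textbf{Universality of inertia.} All of these results come from Theorem~\ref{thm:inertia}. It compares the number of positive eigenvalues of $\Omega^\top M\Omega$ with its Gaussian counterpart, for an arbitrary symmetric matrix $M$. The comparison loses no columns and no eigenvalues, and it does not depend on the condition number of $M$.

\section{Background and preliminaries}

\subsection{Notation}

All matrices are real. The matrix $A$ has $n$ columns, rank $n_0$ and compact SVD $A=U\Sigma V^\top$. For $1\le k\le n_0$, the leading $k$ singular triplets form $A_k=U_k\Sigma_kV_k^\top$, and $\Sigma_\perp$ holds the other singular values. In case of ties we fix any SVD. We put $\gamma_j=\sigma_{k+1}/\sigma_j$. The letters $C,c$ denote positive absolute constants that may change from line to line.

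\paragraph{Norms} The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. An arbitrary unitarily invariant norm is written $\uin{\cdot}$.

\paragraph{Inertia} For symmetric $S$, the numbers of positive, negative and nonnegative eigenvalues are $n_+(S)$, $n_-(S)$ and $n_{\ge0}(S)$. We write $|S|=(S^2)^{1/2}$, and $S|_{\mc R}$ is the compression of $S$ to a subspace $\mc R$.

\paragraph{Closeness in distribution} For random variables $\xi,\xi'$ with values in $[0,\infty]$, we write $\xi\approx_\eps\xi'$ if, for all $t>0$,
\[
\Pb\{\xi\le t\}\le\Pb\{\xi'\le(1+\eps)t\}+\eps
\quad\text{and}\quad
\Pb\{\xi'\le t\}\le\Pb\{\xi\le(1+\eps)t\}+\eps .
\]

\subsection{Randomized subspace iteration}

Given $\Omega\in\R^{n\times\ell}$ with $\ell=k+\rho\ge k$, and an integer $q\ge0$, the method proceeds as follows in exact arithmetic.
\begin{enumerate}
\item Compute an orthonormal basis $Q$ for the range of $(AA^\top)^qA\Omega$.
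\item Return the SVD $\widehat U\widehat\Sigma\widehat V^\top$ of $\widehat A=QQ^\top A$.
\end{enumerate}
The canonical angles $\angle(U_k,\widehat U)$ are $\theta_1\le\dots\le\theta_k$, and the angles $\angle(V_k,\widehat V)$ are $\nu_1\le\dots\le\nu_k$. If $Q$ has fewer than $k$ columns, the missing angles are $\pi/2$. A superscript $G$ marks a quantity computed from a standard Gaussian starting guess $G\in\R^{n\times\ell}$.

\begin{assumption}\label{ass}
The entries of $\Omega$ are independent, with mean $0$ and variance $1$. For some $s\in[1,\ell]$, and with $L=\sqrt{\ell/s}$,
\begin{equation}\label{eq:mom}
\E|\omega_{ij}|^p\le p!\,L^{p-2},\qquad p=3,4,\dots
\end{equation}
\end{assumption}

The main example is the \emph{sparse sign matrix}, whose entries are $\pm L$ with probability $s/(2\ell)$ each and $0$ otherwise. It has $s$ nonzeros per row on average, so the expected cost of forming $A\Omega$ is $s$, rather than $\ell$, operations per nonzero of $A$. Gaussian, Rademacher and uniform entries satisfy the assumption with $s=\ell$.

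Theorems~\ref{thm:angles}, \ref{thm:anglenorm}, \ref{thm:lowrank} and~\ref{thm:sv} hold for every $A$, $k$, $\rho\ge0$ and $q\ge0$, under Assumption~\ref{ass} and the single condition
\begin{equation}\label{eq:s}
0<\eps\le\tfrac12,\qquad s\ge(\eps^{-1}\log 2\ell)^{C_*},
\end{equation}
where $C_*$ is an absolute constant.

\section{Accuracy of singular vectors}\label{sec:angles}

\subsection{Distribution of the canonical angles}

\begin{theorem}\label{thm:angles}
Under Assumption~\ref{ass} and \eqref{eq:s},
\[
\tan\theta_j\approx_\eps\tan\theta_j^G,\qquad \tan\nu_j\approx_\eps\tan\nu_j^G,\qquad j=1,\dots,k .
\]
\end{theorem}

Three features deserve comment. First, the error is relative, so the theorem remains informative when subspace iteration has made the angles exponentially small.

Second, it is not a concentration statement. When $\rho$ is constant, $\tan\theta_k^G$ can fluctuate by as much as its own size, however large $k$ is. The theorem says that a sparse starting guess reproduces these fluctuations.

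Third, some logarithmic sparsity is necessary. Let $A$ be diagonal with $0<\sigma_{k+1}\ll\sigma_k$, and take a sparse sign matrix with $s\le\frac12\log k$. With probability tending to one as $k\to\infty$, one of its first $k$ rows vanishes. Then $\theta_k=\pi/2$, whereas $\theta_k^G$ is close to $0$.

\begin{theorem}\label{thm:anglenorm}
Under Assumption~\ref{ass} and \eqref{eq:s}, for every unitarily invariant norm,
\[
\uin{\sin\angle(U_k,\widehat U)}\approx_\eps\uin{\sin\angle(U_k,\widehat U^G)},\qquad
\uin{\sin\angle(V_k,\widehat V)}\approx_\eps\uin{\sin\angle(V_k,\widehat V^G)} .
\]
\end{theorem}

\subsection{Inertia of sketched quadratic forms}

An event such as $\{\tan\theta_j<t\}$ says that a certain matrix $\Omega^\top M\Omega$ has at least $j$ positive eigenvalues. The matrix $M$ is indefinite and may be arbitrarily ill conditioned. Our central result handles all such events.

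\begin{theorem}\label{thm:inertia}
There is an absolute constant $C_0$ with the following property. Let Assumption~\ref{ass} hold, let $K\ge\max\{2,\log\ell\}$, and suppose $s\ge K^{C_0}$. For symmetric $M\in\R^{n\times n}$ put $M^\pm=M\pm|M|/K$.
\begin{itemize}
\item[(a)] Let $M_1,\dots,M_h$, with $h\le K$, be commuting symmetric matrices such that $|M_a|\preceq K|M_b|$ for all $a,b$. For all integers $r_a$ and every nondecreasing $\varphi:\{0,1\}^h\to\{0,1\}$,
\[
\E\varphi\big((\one\{n_+(\Omega^\top M_a\Omega)\ge r_a\})_a\big)\ \ge\
\E\varphi\big((\one\{n_+(G^\top M_a^-G)\ge r_a\})_a\big)-1/K .
\]
\item[(b)] If $\Pb\{n_+(G^\top M^-G)\ge r\}\ge1/K$, then $\Pb\{n_+(\Omega^\top M\Omega)\ge r-K^{C_0}\}\ge1-1/K$.
\item[(c)] If $V$ is fixed and has at most $\ell$ orthonormal columns, then $V^\top\Omega$ has full row rank with probability at least $1-1/K$.
\end{itemize}
\end{theorem}

If $M$ has rank at least $\ell$, then $G^\top M^\pm G$ is almost surely nonsingular. Applying (a) to $M$ and to $-M$ then gives, for every $r$,
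\begin{equation}\label{eq:two}
\Pb\{n_+(G^\top M^-G)\ge r\}-\tfrac1K\ \le\ \Pb\{n_+(\Omega^\top M\Omega)\ge r\}\ \le\ \Pb\{n_+(G^\top M^+G)\ge r\}+\tfrac1K .
\end{equation}

\subsection{Comparison with other results}

Gaussian starting guesses are analyzed in~\cite{HMT,Gu,Sai,WT}, among many other papers. Saibaba and Mi\k{e}dlar~\cite{SM} treat independent sub-Gaussian entries with $\ell$ a sufficiently large multiple of $k$, and their bounds contain unspecified constants. Sparse subspace embeddings and injections are now known with $\ell=O(k)$ and logarithmic or polylogarithmic sparsity~\cite{CDDR,CEMT,Hei}. These results need less sparsity than \eqref{eq:s}. They do not reach constant oversampling, and they do not identify the error on a given matrix.

The closest results concern the mean squared Frobenius error. Derezi\'nski, Liang, Liao and Mahoney~\cite{DLLM} show that it is universal for sub-Gaussian sketches under a stable-rank condition. Derezi\'nski~\cite{Der} extends this to sparse sketches adapted to the leverage scores of the input. Yang~\cite{Yang} characterizes the sketches that match the Gaussian mean for \emph{most} right singular bases, at fixed $\ell$. Our results concern the whole distribution, all unitarily invariant norms and every input.

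General universality theorems do not give these results directly. Oymak and Tropp~\cite{OT} locate the required number of columns up to a small fraction of the ambient dimension. Brailovskaya and van Handel~\cite{BvH} compare spectra up to an additive error that, for polylogarithmic $s$, is an inverse polylogarithmic fraction of the norm. When $\rho$ is constant, the accuracy of subspace iteration depends on singular values of $V_k^\top\Omega$ that are about $\ell$ times smaller than its norm. Universality at that scale was proved for the least singular value of a square matrix by Tao and Vu~\cite{TV}, and with polynomially many nonzeros per row by Che and Lopatto~\cite{CL}.

Our proof borrows from these works. The idea that a few columns decide the smallest singular values, and obey a central limit theorem, comes from~\cite{TV}. Lemma~\ref{lem:compare} uses high powers of the resolvent as in~\cite{BvH}, with the interpolation of Knowles and Yin~\cite{KY}. The normalization \eqref{eq:norm} appears in~\cite{DLLM}. The main work here is the reduction of an arbitrary $M$ to a well-scaled problem, in Lemmas~\ref{lem:stable} and~\ref{lem:elim}.

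\subsection{Probabilistic bounds}

Any Gaussian tail bound can now be reused. For example, let $\rho\ge2$, $\gamma_k<1$ and $0<\delta<1$. Combining Theorem~\ref{thm:angles} with \cite[Theorems 1 and 6]{Sai} shows that, for each $j$, with probability at least $1-\delta-\eps$,
\[
\tan\theta_j\le(1+\eps)\,\gamma_j^{2q+1}\,\frac{e\sqrt\ell}{\rho+1}\Big(\frac2\delta\Big)^{1/(\rho+1)}\Big(\sqrt{n-k}+\sqrt\ell+\sqrt{2\log(2/\delta)}\Big).
\]
This is the Gaussian bound, now valid for a sparse sign matrix with $\rho=2$.

\section{Low-rank approximation and singular values}\label{sec:lowrank}

\subsection{Low-rank approximation}

\begin{theorem}\label{thm:lowrank}
Under Assumption~\ref{ass} and \eqref{eq:s}, for every unitarily invariant norm,
\[
\uin{A-\widehat A}\approx_\eps\uin{A-\widehat A^G},\qquad
\uin{(I-QQ^\top)A_k}\approx_\eps\uin{(I-Q^G(Q^G)^\top)A_k}.
\]
\end{theorem}

The second statement controls the rank-$k$ truncation $\widehat A_k$ of $\widehat A$, because
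\[
\|A-\widehat A_k\|_F^2\le\|A-QQ^\top A_k\|_F^2=\|\Sigma_\perp\|_F^2+\|(I-QQ^\top)A_k\|_F^2 .
\]
For $\rho\ge2$, the Gaussian mean of the last term is at most $\gamma_k^{4q}\frac{k}{\rho-1}\|\Sigma_\perp\|_F^2$, by \cite[Theorem 7]{Sai} and \cite[Section 10]{HMT}. Hence, with probability at least $1-\delta-\eps$,
\[
\|A-\widehat A_k\|_F^2\le\Big(1+(1+\eps)^2\frac{\gamma_k^{4q}\,k}{\delta(\rho-1)}\Big)\|\Sigma_\perp\|_F^2 .
\]

\subsection{Accuracy of singular values}

\begin{theorem}\label{thm:sv}
Under Assumption~\ref{ass} and \eqref{eq:s}, for every $j$,
\[
\sigma_j(\widehat A)\approx_\eps\sigma_j(\widehat A^G),\qquad \sigma_j(A-\widehat A)\approx_\eps\sigma_j(A-\widehat A^G).
\]
\end{theorem}

We note the limits of these results. The exponent $C_*$ is large and has not been optimized, so the theorems do not prescribe a practical value of $s$. Sketches with dependent entries, such as SparseStack and subsampled trigonometric transforms, are not covered. The comparison is in distribution and not in mean; the worst-case mean relative error of a finitely supported sketch can be infinite~\cite{Yang}. For numerical evidence at practical sizes, see~\cite{EW}.

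\section{Proofs}

\paragraph{Inertia} We use four facts. The first three are classical; see~\cite{Mad}.
\begin{itemize}
\item[(I1)] The inertia of a symmetric matrix is the sum of the inertias of an invertible principal block and of its Schur complement.
\item[(I2)] If $S$ is invertible, then $n_+(S|_{\mc R})+n_{\ge0}(S^{-1}|_{\mc R^\perp})=n_+(S)$.
\item[(I3)] If $B$ has full row rank $j$, the form $x^\top Sx+2y^\top Bx$ has $j+n_+(S|_{\ker B})$ positive eigenvalues.
\item[(I4)] If $\|XY\|<1$, the form $2y^\top a-\|Xa\|^2-\|Y^\top y\|^2$ on $\R^j\oplus\R^j$ has $j$ positive eigenvalues.
\end{itemize}
To prove (I4), replace $(X,Y)$ by $(tX,tY)$ with $0\le t\le1$. A null vector satisfies $y=t^2X^\top Xa$ and $a=t^2YY^\top y$. Thus $Xa=t^4(XY)(XY)^\top Xa$, which forces $Xa=0$ and then $y=a=0$. So the inertia is the same as at $t=0$.

\paragraph{Conventions} Theorem~\ref{thm:inertia} for a fixed power of $K$ implies the theorem for $K$, with a larger $C_0$. We may therefore assume that $K$ exceeds any given absolute constant. Note also that $\ell\ge s\ge K^{C_0}$. We write $x\lesssim y$ for $x\le K^Cy$. An event is \emph{likely} if it fails with probability at most $CK^{-10}$. By Markov's inequality, a nonnegative random variable is likely to be $\lesssim$ its mean. In Sections~\ref{ssec:tools}--\ref{ssec:main} there is no target rank, and $k$ denotes a different integer, defined below.

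\subsection{Two tools}\label{ssec:tools}

\begin{lemma}\label{lem:gauss}
Let $G$ be standard Gaussian, and let $X$, $D$ and $\Delta=\Delta^\top$ be fixed.
\begin{itemize}
\item[(i)] $\E\|X^\top(G^\top\Delta G-(\tr\Delta)I)X\|\le C\big(\|\Delta\|_F\|X\|\|X\|_F+\|\Delta\|\|X\|_F^2\big)$.
\item[(ii)] If $G$ has $t\ge0$ more rows than columns, it is likely that
\[
\|G^\dagger D\|\lesssim\frac{\|D\|}{\sqrt{t+1}}+\frac{\|D\|_F}{t+1},\qquad \|G^\dagger D\|_F\lesssim\frac{\|D\|_F}{\sqrt{t+1}} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use the bound $\E\|SGT\|\le\|S\|\|T\|_F+\|S\|_F\|T\|$ from \cite[Proposition 10.1]{HMT}.

(i) Let $G'$ be an independent copy of $G$. The matrix $G^\top\Delta G-G'^\top\Delta G'$ has the law of $G^\top\Delta G'+G'^\top\Delta G$. By Jensen's inequality, the left side of (i) is at most $2\E\|X^\top G^\top\Delta G'X\|$. Apply the quoted bound first to $G'$ and then to $G$.

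(ii) Let $G$ have $N$ rows. By \cite[Appendix A]{HMT},
\[
\Pb\{\|G^\dagger\|\ge xe\sqrt N/(t+1)\}\le x^{-(t+1)},\qquad \E\|G^\dagger\|_F^2=\frac{N-t}{t-1}\quad(t\ge2).
\]
(For a single column, the bounds needed below are elementary.) If $t<2$, interlacing gives $\|G^\dagger\|_F^2\le2\|G^\dagger\|^2+\|G'^\dagger\|_F^2$, where $G'$ omits two columns. So it is likely that $\|G^\dagger\|\lesssim\sqrt N/(t+1)$ and $\|G^\dagger\|_F^2\lesssim N/(t+1)$.

Now $G^\dagger$ has the law of $G^\dagger O$, with $O$ an independent Haar orthogonal matrix. Given $G$, the mean of $\|G^\dagger OD\|_F^2$ is $\|G^\dagger\|_F^2\|D\|_F^2/N$. A square Gaussian matrix $\Gamma$ has the law of $O(\Gamma^\top\Gamma)^{1/2}$ with independent factors, and $\E(\Gamma^\top\Gamma)^{1/2}=c_NI$ with $c_N\ge c\sqrt N$. By Jensen's inequality, the conditional mean of $\|G^\dagger OD\|$ is at most $CN^{-1/2}\E_\Gamma\|G^\dagger\Gamma D\|$, as in~\cite{Tro}. The quoted bound completes the proof.
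\end{proof}

\begin{lemma}\label{lem:compare}
Let $\Psi$ have $m$ columns and independent entries with mean $0$ and variance $1$ that satisfy \eqref{eq:mom}. Let $\Psi^G$ be standard Gaussian of the same size. For $a=1,\dots,h$, consider symmetric matrices of order at most $n_*$,
\[
\mc H_a(\Psi)=H_a+\bmat{0&Z_a\Psi\\ \Psi^\top Z_a^\top&0},\qquad m\|Z_a\|^2+\|Z_a\|_F^2\le\sigma^2,\qquad \max_iL\|Z_ae_i\|\le R,
\]
with $H_a$ and $Z_a$ fixed. For $0<\zeta\le1$, integers $r_a$ and nondecreasing $\varphi:\{0,1\}^h\to\{0,1\}$,
\begin{multline*}
\E\varphi\big((\one\{n_+(\mc H_a(\Psi))\ge r_a\})_a\big)\ge
\E\varphi\big((\one\{n_+(\mc H_a(\Psi^G)-\zeta I)\ge r_a\})_a\big)\\
-C(h\zeta^{-1}\log2n_*)^C(1+\sigma^2)R .
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that $r_a$ lies between $1$ and the order of $\mc H_a$, since the other indicators are constant.

\paragraph{1. Smoothing an eigenvalue} Let $g(x)=(1+x^2)^{-p}$, and let $f$ be the distribution function with density proportional to $g$. Since $\int g\ge\sqrt{\pi/p}$, we have $f(-\zeta/4)\le\sqrt p\,(1+\zeta^2/16)^{1-p}$. This is less than $1/(2n_*)$ for $p=\lceil C\zeta^{-2}\log(2n_*/\zeta)\rceil$. Define the smooth function $\mu=\mu(\mc H)$ by
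\[
\tr f(\mc H-\mu I)=r-\tfrac12 .
\]
If $\lambda_r$ is the $r$th largest eigenvalue of $\mc H$, the trace exceeds $r-\frac12$ at $\lambda_r-\zeta/4$ and is below $r-\frac12$ at $\lambda_r+\zeta/4$. Hence $|\mu-\lambda_r|\le\zeta/4$.

\paragraph{2. Derivatives} Vary the entry $(i,j)$ of $\Psi$, and put $z=Z_ae_i\neq0$. Then $\mc H$ moves in a direction $\Delta$ with $\|\Delta\|=\|z\|$. The range of $\Delta$ has the orthonormal basis $U_0=[z/\|z\|,\,e_j]$, with $z$ in the first block and $e_j$ in the second. With $\mc K=\mc H-\mu I$, set
\[
b=\tr g(\mc K),\qquad x=\tr U_0^\top g(\mc K)U_0,\qquad y=\tr\Delta g(\mc K),\qquad \varpi=x/b\le1 .
\]
Then $\mu'=y/b$ and $\mc K'=\Delta-\mu'I$. Write $g(\mc K)=\mc G^p\overline{\mc G}^p$ with $\mc G=(\mc K-\mathrm iI)^{-1}$, so that $\|\mc G\|\le1$. For a monomial $W$ of degree $u$ in $\mc G,\overline{\mc G}$, the Cauchy--Schwarz and Jensen inequalities give
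\[
\|U_0^\top WU_0\|\le\|U_0^\top g(\mc K)U_0\|^{\min\{1,u/2p\}} .
\]
So if $W_1,\dots,W_l$ have total degree at least $2p$, and $\Delta_1,\dots,\Delta_l$ are symmetric with range in that of $U_0$, then
\[
|\tr(\Delta_1W_1\cdots\Delta_lW_l)|\le2x\prod\nolimits_u\|\Delta_u\| .
\]
Also $|\tr W|\le b$ when $W$ has degree at least $2p$. Differentiating with $\mc G'=-\mc G\mc K'\mc G$ produces only such traces, multiplied by derivatives of $\mu$. We obtain successively, for $u=0,1,2$,
\[
|b^{(u)}|\le C(p\|z\|)^ub,\qquad |y^{(u)}|\le C(p\|z\|)^u\|z\|x,\qquad |\mu^{(u+1)}|\le Cp^u\|z\|^{u+1}\varpi .
\]
Likewise $|x'|\le Cp\|z\|x$, and so $|(\log\varpi)'|\le Cp\|z\|$. Restoring the indices, at any fixed $\Psi$ we have
\begin{equation}\label{eq:sum}
\sum_{i,j}\|Z_ae_i\|^2\varpi_{aij}\le m\|Z_a\|^2+\|Z_a\|_F^2\le\sigma^2 .
\end{equation}

\paragraph{3. Interpolation} Let $\chi$ be a smooth step from $0$ at $\zeta/4$ to $1$ at $3\zeta/4$. Extend $\varphi$ multilinearly to $[0,1]^h$, and put $\Phi=\varphi(\chi(\mu_1),\dots,\chi(\mu_h))$. By step 1, it suffices to bound $|\E\Phi(\Psi)-\E\Phi(\Psi^G)|$. By step 2 and $\varpi\le1$,
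\[
|\partial_{ij}^3\Phi|\le C(hp/\zeta)^3\sum\nolimits_a\|Z_ae_i\|^3\varpi_{aij}.
\]
Let $\Psi^t$ take each entry independently from $\Psi$ with probability $t$, and from $\Psi^G$ otherwise. The derivative of $\E\Phi(\Psi^t)$ is the sum over $(i,j)$ of the expected change caused by switching that entry. Expand $\Phi$ about the value $0$ of the entry. The terms of order at most two cancel.

We may assume $CpR\le\frac12$, since otherwise the lemma is trivial. Moving the entry from $0$ to $\xi$ then changes $\varpi_{aij}$ by a factor of at most $e^{|\xi|/2L}$. By \eqref{eq:mom}, which Gaussian entries also satisfy, $\E|\xi|^3e^{|\xi|/2L}\le CL$. Moreover $\E e^{-|\xi|/2L}\ge e^{-1/2}$, so by independence the mean of $\varpi_{aij}$ with the entry set to $0$ is at most $2\E\varpi_{aij}(\Psi^t)$. The contribution of $(i,j)$ is therefore at most
\[
C(hp/\zeta)^3R\sum\nolimits_a\|Z_ae_i\|^2\,\E\varpi_{aij}(\Psi^t).
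\]
Sum over $(i,j)$ using \eqref{eq:sum}, and integrate over $t$.
\end{proof}

\subsection{Stability of the Gaussian model}

Let $B=\operatorname{diag}(b_i)\succ0$ have order greater than $\ell$, and scale it so that
\begin{equation}\label{eq:norm}
\sum_i\frac{b_i}{1+b_i}=\ell .\qquad\text{Put}\qquad v=\sum_i\frac{b_i}{(1+b_i)^2}\le\ell,\qquad w=\max\{v,1\}.
\end{equation}
Split the indices into a \emph{head} of $k$ indices with $b_i\ge1$ and a \emph{tail} with $b_i\le1$. Write $B=D_1^{-2}\oplus D_2^2$ with $D_1,D_2\succ0$. Termwise comparison gives
\begin{equation}\label{eq:sizes}
\|D_i\|\le1,\qquad\|D_1\|_F^2+\|D_2\|_F^2\le4v,\qquad|k-\ell|\le2v .
\end{equation}
For $0<\beta<1$, \eqref{eq:norm} also gives $\#\{b_i>\beta\}-\ell\ge v-2\sum_{b_i\le\beta}b_i$. Hence
\begin{equation}\label{eq:dich}
\sum\nolimits_{b_i\le\beta}b_i\ge v/4\qquad\text{or}\qquad\#\{b_i>\beta\}-\ell\ge v/2 .
\end{equation}

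Let $M=E^{-1}\oplus F$ be diagonal with $B/K\preceq|M|\preceq KB$. Define
\[
\mc L(E,F,\mu;Y_1,Y_2)=\bmat{Y_2^\top FY_2-\mu I&Y_1^\top\\ Y_1&-E}.
\]
By (I1), if $Y$ has head rows $Y_1$ and tail rows $Y_2$, then
\begin{equation}\label{eq:lin}
n_+(\mc L(E,F,0;Y_1,Y_2))=n_-(E)+n_+(Y^\top MY).
\end{equation}
Call a symmetric matrix $\Delta$ \emph{$\eta$-small} if
\[
\|\Delta\|\le\eta,\qquad|\tr\Delta|\le\eta w,\qquad\|\Delta\|_*\le12Kv+\eta w .
\]
The next lemma shows that such additive changes of $E$ and $F$ are dominated by a relative change of $M$.

\begin{lemma}\label{lem:stable}
There is an absolute constant $C_1$ such that the following holds for $\eta=K^{-C_1}$. Let $G$ be standard Gaussian with $\ell$ columns, head rows $G_1$ and tail rows $G_2$. Let $\widetilde G_2$ be $G_2$ with any number of further Gaussian rows. If $\widetilde E-E$ and $\widetilde F-(F\oplus0)$ are $\eta$-small, it is likely that
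\[
n_+(\mc L(\widetilde E,\widetilde F,\eta w;G_1,\widetilde G_2))\ge n_-(E)+n_+(G^\top M^-G).
\]
\end{lemma}

\begin{proof}
\textbf{1. Small $v$.} Suppose $v\le v_0$, where $v_0$ is a sufficiently small fixed power of $K$. Then $k=\ell$, $w=1$, and $E,F,\widetilde E,\widetilde F$ have nuclear norms $\lesssim v_0+\eta$. Put $X=(\widetilde G_2^\top|\widetilde F|\widetilde G_2+\eta I)^{1/2}G_1^{-1}$ and $Y=|\widetilde E|^{1/2}$. Given $G_1$, the mean of $\|XY\|_F^2$ is $(\|\widetilde F\|_*+\eta)\|G_1^{-1}Y\|_F^2$. By Lemma~\ref{lem:gauss}(ii), it is likely that $\|XY\|<1$. After the substitution $a=G_1x$, the form $\mc L$ dominates the form in (I4). So the left side of the assertion is at least $\ell$.

The same argument shows that the matrix $\mc L$ in \eqref{eq:lin}, for $M^-$ and $G$, is likely to have $\ell$ negative eigenvalues. Its order is $2\ell$, so the right side is at most $\ell$. From now on $v>v_0$, and thus $w\lesssim v$.

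\paragraph{2. A relative bound} We claim the following. Let $E_0\succ0$ act on the head, with $\|E_0\|\lesssim1$ and $\tr E_0\lesssim w$. Let $\Delta$ be symmetric, with $\|\Delta\|\le\alpha\le1$, $|\tr\Delta|\le\alpha w$ and $\|\Delta\|_*\lesssim w$. Put $S_1=G_1^\top E_0^{-1}G_1$ and $S=S_1+G_2^\top D_2^2G_2$. Then it is likely that
\begin{equation}\label{eq:rel}
\pm\widetilde G_2^\top\Delta\widetilde G_2+\alpha wI\preceq K^C\sqrt\alpha\,S .
\end{equation}

We will use that, for $G'$ of full column rank and $D$ invertible and symmetric,
\begin{equation}\label{eq:GM}
(G'^\top D^{-2}G')^{-1}\preceq G'^\dagger D^2G'^{\dagger\top}.
\end{equation}
This holds because $G'^\dagger D$ is a left inverse of $D^{-1}G'$.

Let $X=(S_1+wI)^{-1/2}$, so that $\|X\|^2\le1/w$. Let $G'$ be the first $l=\max\{0,\min\{k,\ell\}-\lceil w\rceil-1\}$ columns of $G_1$. Then $\ell-l\le5w$. By interlacing and \eqref{eq:GM},
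\[
\E\|X\|_F^2\le5+\E\tr(G'^\dagger E_0G'^{\dagger\top})\le5+\frac{\tr E_0}{w}\lesssim1,
\]
since $\E G'^{\dagger\top}G'^\dagger=\frac{l}{k(k-l-1)}I$ when $l>0$. Conditionally on $G_1$, Lemma~\ref{lem:gauss}(i) shows that, for any fixed symmetric $\Delta'$, it is likely that
\begin{equation}\label{eq:dev}
\pm\big(\widetilde G_2^\top\Delta'\widetilde G_2-(\tr\Delta')I\big)\preceq K^C\big(\|\Delta'\|_F/\sqrt w+\|\Delta'\|\big)(S_1+wI).
\end{equation}
As $\|\Delta\|_F^2\le\|\Delta\|\|\Delta\|_*\lesssim\alpha w$, the claim follows once we show that $S\succeq K^{-C}wI$ is likely.

Let $\Delta'$ be the part of $D_2^2$ with $b_i\le\beta$. Choose $\beta$ to be a fixed power of $K$ so small that the factor in \eqref{eq:dev} is at most $v/(8w)$. In the first case of \eqref{eq:dich},
\[
S\succeq S_1+\tfrac v4I-\tfrac v{8w}(S_1+wI)\succeq\tfrac v8I .
\]
In the second case, the rows with $b_i>\beta$ form a Gaussian matrix $G''$ with $t\ge w/2$ more rows than columns. We have $S\succeq G''^\top D^{-2}G''$, where $D^2$ consists of $E_0$ and the numbers $1/b_i$ for tail indices with $b_i>\beta$. There are at most $4w/\beta$ such indices, so $\|D\|\lesssim1$ and $\|D\|_F^2\lesssim w$. By \eqref{eq:GM} and Lemma~\ref{lem:gauss}(ii), it is likely that $\|S^{-1}\|\le\|G''^\dagger D\|^2\lesssim1/w$. This proves the claim. Its proof used nothing about $\ell$ except \eqref{eq:norm}.

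\paragraph{3. Changing the tail} Adding an arbitrarily small positive multiple of $I$ to $\widetilde E$ only lowers $\mc L$, so we may assume that $\widetilde E$ is invertible. Apply \eqref{eq:rel} with $E_0=|\widetilde E|$ and $\Delta=\widetilde F-(F\oplus0)$. By (I1), it is likely that the left side of the assertion is at least $n_-(E')+n_+(G^\top M'G)$, where
\[
M'=E'^{-1}\oplus F',\qquad E'^{-1}=\widetilde E^{-1}-\eta'|\widetilde E|^{-1},\qquad F'=F-\eta'|F|,\qquad\eta'=K^C\sqrt\eta .
\]

\paragraph{4. Changing the head} Let $\mc R=\range(G)$. By (I2),
\[
n_-(E')+n_+(G^\top M'G)=k+n_+(F)-n_{\ge0}(M'^{-1}|_{\mc R^\perp}),
\]
and the same identity holds with $(E,M^-)$ in place of $(E',M')$. It remains to show that $M'^{-1}\preceq(M^-)^{-1}$ on $\mc R^\perp$. We have
\[
(M^-)^{-1}\succeq M^{-1}+\tfrac1{2K}|M|^{-1},\qquad M'^{-1}\preceq M^{-1}+\big((E'-E)\oplus0\big)+2\eta'|M|^{-1}.
\]
The subspace $\mc R^\perp$ is distributed as the range of a standard Gaussian matrix with $\dim\mc R^\perp$ columns. For that number of columns, $B^{-1}$ satisfies \eqref{eq:norm} with the same $v$, and with head and tail exchanged. Apply \eqref{eq:rel} to these data, with $E_0=D_2^2$, $\Delta=E'-E$ and $\alpha\lesssim\eta'$. It is then likely that
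\[
(E'-E)\oplus0\preceq K^C\sqrt{\eta'}\,B^{-1}\preceq K^{C+1}\sqrt{\eta'}\,|M|^{-1}\quad\text{on }\mc R^\perp .
\]
Taking $C_1$ large finishes the proof.
\end{proof}

\subsection{Eliminating most of the columns}

In this subsection $[V_1\ V_2]$ has orthonormal columns, $V_1$ has $k$ columns, and $D_1,D_2\succeq0$ are diagonal. We assume that
\[
1\le w\le\ell,\qquad|k-\ell|\le2w,\qquad\|D_i\|\le1,\qquad\|D_1\|_F^2+\|D_2\|_F^2\le5w,
\]
and that $D_2$ has at most $5\ell^{11}$ nonzero entries. For $i=1,2$ we are given symmetric matrices $J_{ia}$, $a\le h\le K$, of the size of $D_i$ and of norm at most $K$.

Let $\Omega^\circ$ be the first $j$ columns of $\Omega$, and suppose that $V_1^\top\Omega^\circ$ has rank $j$. Let $\Pi$ be the orthogonal projector onto the complement of its range. Put $d=k-j$ and $\kappa=k/d$, with $\kappa=1$ if $j=0$. Define
\begin{gather*}
X=V_2^\top\Omega^\circ(V_1^\top\Omega^\circ)^\dagger,\qquad W=V_2^\top-XV_1^\top,\qquad P=V_1\Pi V_1^\top=NN^\top,\\
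Z_1=\kappa^{1/2}D_1\Pi V_1^\top,\qquad Z_2=\kappa^{-1/2}D_2W,\qquad\Gamma_i=Z_iZ_i^\top,
\end{gather*}
where $N$ has $d$ orthonormal columns. Then $X\Pi=0$, $W\Omega^\circ=0$ and $WN=0$. So $Z=\bmat{Z_1\\ Z_2}$ satisfies $ZZ^\top=\Gamma_1\oplus\Gamma_2$. For $j=0$ we have $X=0$ and $\Gamma_i=D_i^2$.

The next lemma says that the $\Gamma_i$ barely change until only about $w$ columns remain, and that $N$ and $Z_2$ spread their mass over many coordinates.

\begin{lemma}\label{lem:elim}
Let $0<\delta\le K^{-100}$, and let $s\ge\delta^{-C}$ for a sufficiently large $C$. There is a deterministic $j$ such that $\ell'=\ell-j$ satisfies $w\le\ell'\le C\delta^{-20}w$ and $d\le3\ell'$, and the following is likely. The matrix $V_1^\top\Omega^\circ$ has rank $j$, and
\begin{align}
\|\Gamma_i-D_i^2\|+\|D_2XD_1\|&\le CK\delta,\label{eq:e1}\\
|\tr J(\Gamma_i-D_i^2)|&\le CK^2\delta w\qquad(J=I\text{ or }J_{ia}),\label{eq:e2}\\
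L\|N^\top e_l\|+L\|Z_2e_l\|&\le\delta^{-3}\sqrt{\ell'/s}\qquad\text{for all }l.\label{eq:e3}
\end{align}
\end{lemma}

\begin{proof}
Let $d_*=\delta^{-20}w$. If $k\le d_*$, take $j=0$. Otherwise $L^2\le2k/s$, and we expose the columns in blocks. While $d>d_*$, the next block $\Psi$ has $m=\lfloor\delta^2d\rfloor$ columns. Put $t=m/d$. The sum of all the $t$ is at most $\log k\le2K$, so there are at most $4K\delta^{-2}$ blocks. At the end $d_*/2\le d\le d_*$ and $d/2\le\ell'\le2d$.

We prove \eqref{eq:e1} and \eqref{eq:e2} after each block by induction, together with
\begin{equation}\label{eq:flat}
P_{ll}\le2d/k,\qquad\|D_2We_l\|\le1+(\text{number of blocks so far}).
\end{equation}
These hypotheses give $\|\Gamma_i\|\le2$, $\tr\Gamma_i\le6w$ and $\|Z_1e_l\|^2\le\|\Gamma_1\|P_{ll}$. Hence
\[
L\|N^\top e_l\|+L\|Ze_l\|\le CK\delta^{-2}\sqrt{d/s},
\]
which at the end implies \eqref{eq:e3}.

\paragraph{1. One block} Condition on the earlier blocks, and put $Y=\Pi V_1^\top\Psi$. We show that the following hold except with probability $C\delta^4$.
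\begin{itemize}
\item[(B1)] $\|Y^\top Y/d-I\|\le C\delta$.
\item[(B2)] $\|Z\Psi\Psi^\top Z^\top/m-ZZ^\top\|\le9\delta$.
\item[(B3)] $|\tr(JZ_i\Psi\Psi^\top Z_i^\top)-m\tr J\Gamma_i|\le\delta mw$ for each $J$ in \eqref{eq:e2}.
\item[(B4)] $\|\Psi^\top Pe_l\|^2\ge(1-\delta)mP_{ll}$ whenever $\|V_1^\top e_l\|^2>1/k$.
\end{itemize}
For (B1) and (B2) we use Lemma~\ref{lem:compare} with $\zeta=\delta$. After deleting zero rows of $Z_2$, we have $\log n_*\le CK$, $\sigma^2\le C$ and $R\le\delta^{-4}s^{-1/2}$. So the error in that lemma is at most $\delta^4$.

For (B1), note that $Y^\top Y=\Psi^\top NN^\top\Psi$. In the Gaussian case, the singular values of $\widehat Y=N^\top\Psi/\sqrt d$ lie in $[1-2\delta,1+2\delta]$ except with probability $2e^{-\delta^2d/2}$. With $\mc H=\bmat{0&\widehat Y\\ \widehat Y^\top&0}$, apply Lemma~\ref{lem:compare} to the events $n_+(\mc H-(1-4\delta)I)\ge m$ and $\mc H+(1+4\delta)I\succ0$.

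For (B2), Lemma~\ref{lem:gauss}(i) bounds the mean deviation in the Gaussian case by $C\sqrt{w/m}\le C\delta^9$. So the deviation is at most $\delta$ except with probability $C\delta^8$. With $\widehat Y=Z\Psi/\sqrt m$, consider
\[
\bmat{ZZ^\top+9\delta I&\widehat Y\\ \widehat Y^\top&I},\qquad\bmat{9\delta I-ZZ^\top&\widehat Y\\ \widehat Y^\top&-I}.
\]
By (I1), statement (B2) holds if the first matrix is positive definite and the second has as many positive eigenvalues as $Z$ has rows. On the Gaussian event just described, both properties hold even after $\delta I$ is subtracted. Lemma~\ref{lem:compare} applies.

For (B3), a column $\psi$ of $\Psi$ satisfies $\operatorname{Var}(\psi^\top S\psi)\le2\|S\|_F^2+24L^2\sum_lS_{ll}^2$. For $S=Z_i^\top JZ_i$, this is at most $CK^2w(1+\delta^{-6}d/s)$. Chebyshev's inequality and a union bound give (B3).

For (B4), let $Pe_l\ne0$ and $u=Pe_l/\|Pe_l\|$. Then $u_i^2\le P_{ii}\le2d/k$, so $\E(u^\top\psi)^4\le3+96d/s$. Independent nonnegative variables satisfy $\Pb\{\sum(\xi_i-\E\xi_i)\le-x\}\le\exp(-x^2/(2\sum\E\xi_i^2))$; see~\cite{Mau}. Hence (B4) fails for this $l$ with probability at most $\exp(-c\delta^4\min\{d,s\})\le e^{-1/\delta}$. There are at most $k^2\le4e^{2K}$ relevant indices $l$.

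The total failure probability over all blocks is at most $CK\delta^2$.

\paragraph{2. The update} Primes denote values after the block. By (B1), $Y$ has full column rank, and
\[
\Pi'=\Pi-YY^\dagger,\qquad X'=X+W\Psi Y^\dagger .
\]
The second formula holds because its right side maps the old and new columns of $V_1^\top\Omega$ to those of $V_2^\top\Omega$, and vanishes on the range of $\Pi'$. Let $\Xi=Z\Psi(Y^\top Y)^{-1}\Psi^\top Z^\top$, with blocks $\Xi_{ii'}$. Using $WW^\top=I+XX^\top$ and $XY=0$, we get
\[
\Gamma_1'=\frac{\Gamma_1-\Xi_{11}}{1-t},\qquad\Gamma_2'=(1-t)(\Gamma_2+\Xi_{22}),\qquad D_2X'D_1=D_2XD_1+\Xi_{21}.
\]
By (B1)--(B3),
\[
\|\Xi-t(\Gamma_1\oplus\Gamma_2)\|\le Ct\delta,\qquad|\tr J(\Xi_{ii}-t\Gamma_i)|\le CKt\delta w .
\]
So one block changes the matrices in \eqref{eq:e1} by at most $Ct\delta$ in norm, and the traces in \eqref{eq:e2} by at most $CKt\delta w$. Summing over the blocks proves both bounds.

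\paragraph{3. Spreading} If $\|V_1^\top e_l\|^2\le1/k$, then $P_{ll}\le1/k$ throughout. For the other $l$, (B1) and (B4) give
\[
P'_{ll}=P_{ll}-\|(Y^\top Y)^{-1/2}\Psi^\top Pe_l\|^2\le\big(1-t(1-C\delta)\big)P_{ll}.
\]
Thus $\kappa P_{ll}$, which starts at most at $1$, grows by a factor of at most $1+Ct\delta$ per block. It stays below $e^{CK\delta}\le2$. Finally,
\[
\|D_2(W'-W)e_l\|\le\kappa^{1/2}\|Z_2\Psi\|\,\|Y^\dagger\|\sqrt{P_{ll}}\le C\sqrt t\le1 .
\]
This proves \eqref{eq:flat} and closes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inertia}}\label{ssec:main}

The $M_a$ have a common range and a common eigenbasis. We first assume that their rank exceeds $\ell$. Take $B$ to be the nonzero part of $|M_1|$, and scale all the matrices so that \eqref{eq:norm} holds. Then
\[
M_a=V_1E_a^{-1}V_1^\top+V_2F_aV_2^\top,\qquad E_a=D_1J_{1a}D_1,\qquad F_a=D_2J_{2a}D_2,
\]
where the $J_{ia}$ are diagonal and of norm at most $K$. Put $\Omega_i=V_i^\top\Omega$.

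We choose the parameters in order. First take $\eta$ from Lemma~\ref{lem:stable}, and put $\vartheta=\eta/100$. Next take $\delta=(\eta/K)^{100}$, and let $j$ and $\ell'$ be given by Lemma~\ref{lem:elim}. Then put $\zeta=\vartheta w/(4K\ell')$. All of these are at least $K^{-C}$. The constant $C_0$ is chosen last.

\paragraph{1. Removing the dependence on $n$} Append $\ell^{10}$ Gaussian rows to $\Omega$, and add the corresponding coordinates to the tail. Let $\mc D$ be the set of original tail indices with $b_i\le\ell^{-10}$. Define $F_a'$ and $D_2'^2$ from $F_a$ and $D_2^2$ by setting the entries in $\mc D$ to zero, and giving the new coordinates the respective entries
\[
\ell^{-10}\Big(\sum\nolimits_{i\in\mc D}(F_a)_{ii}-1/\ell\Big),\qquad\ell^{-10}\Big(\sum\nolimits_{i\in\mc D}b_i+1/\ell\Big).
\]
Then $F_a'=D_2'J_{2a}'D_2'$ with $J'_{2a}$ diagonal and of norm at most $K$, and $D_2'$ has at most $5\ell^{11}$ nonzero entries. The matrix $\Delta_a=(F_a\oplus0)-F_a'$ has trace $1/\ell$ and $\|\Delta_a\|_F^2\le CK^2\ell^{-8}$. Therefore
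\[
\E\|\Omega_2^\top\Delta_a\Omega_2-\ell^{-1}I\|_F^2\le C\ell^2\|\Delta_a\|_F^2\le CK^2\ell^{-6},
\]
and it is likely that $\Omega_2^\top\Delta_a\Omega_2\succeq0$ for all $a$. In that case \eqref{eq:lin} gives
\begin{equation}\label{eq:s1}
n_-(E_a)+n_+(\Omega^\top M_a\Omega)\ge n_+(\mc L(E_a,F_a',0;\Omega_1,\Omega_2)).
\end{equation}
From now on $D_2$ and $J_{2a}$ mean $D_2'$ and $J_{2a}'$.

\paragraph{2. Splitting the form} Write $\Omega=[\Omega^\circ\ \Psi]$, where $\Psi$ has $\ell'$ columns. Condition on an $\Omega^\circ$ for which Lemma~\ref{lem:elim} holds. We drop the index $a$ within this step.

Let $(x,y)$ be the arguments of the form in \eqref{eq:s1}, and let $x_2$ be the last $\ell'$ entries of $x$. Put $u=(I-\Pi)\Omega_1x$, $y_0=\Pi y$ and $y_1=y-y_0$. The map $x\mapsto(u,x_2)$ is a bijection onto $\ker\Pi\oplus\R^{\ell'}$, and
\[
\Omega_1x=u+\Pi V_1^\top\Psi x_2,\qquad\Omega_2x=Xu+W\Psi x_2 .
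\]
If $\|J\|\le K$, then $(z+z')^\top J(z+z')\ge z^\top(J-\vartheta I)z-2K^2\vartheta^{-1}\|z'\|^2$. Apply this with $J=J_2$ and with $J=-J_1$. The form is at least the sum of
\[
2y_1^\top u-2K^2\vartheta^{-1}\big(\|D_2Xu\|^2+\|D_1y_1\|^2\big)
\]
and
\[
(D_2W\Psi x_2)^\top(J_2-\vartheta I)(D_2W\Psi x_2)+2y_0^\top V_1^\top\Psi x_2-(D_1y_0)^\top(J_1+\vartheta I)(D_1y_0).
\]
These two forms involve disjoint variables. The first has $j$ positive eigenvalues, by (I4) and \eqref{eq:e1}. In the second, substitute $x_2=\kappa^{-1/2}x'$ and $y_0=\kappa^{1/2}V_1^\top Ny'$. It becomes $\mc L(\widehat E,\widehat J,0;N^\top\Psi,Z_2\Psi)$, where
\[
\widehat E=N^\top Z_1^\top(J_1+\vartheta I)Z_1N,\qquad\widehat J=J_2-\vartheta I .
\]
Delete the coordinates on which $D_2$ vanishes. Write $\widehat J=|\widehat J|^{1/2}\mc S|\widehat J|^{1/2}$ with $\mc S$ a diagonal matrix of signs, and define
\[
\mc H(\Psi)=\bmat{-\widehat E&0&Y_1\\ 0&-\mc S&Y_2\\ Y_1^\top&Y_2^\top&0},\qquad Y_1=\frac{N^\top\Psi}{\sqrt{\ell'}},\qquad Y_2=\frac{|\widehat J|^{1/2}Z_2\Psi}{\sqrt{\ell'}} .
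\]
With the deterministic integers $c_a=j-n_-(\mc S_a)-n_-(E_a)$, fact (I1) and \eqref{eq:s1} give
\begin{equation}\label{eq:s2}
n_+(\Omega^\top M_a\Omega)\ge c_a+n_+(\mc H_a(\Psi)).
\end{equation}

\paragraph{3. Replacing the last columns} The matrices $\mc H_a$ have the form required by Lemma~\ref{lem:compare}. Here $\log n_*\le CK$ and $\sigma^2\le CK$, and \eqref{eq:e3} gives $R\le C\sqrt K\delta^{-3}s^{-1/2}$. If $C_0$ is large, the error in that lemma is at most $K^{-10}$, for the margin $\zeta$ and also for $\zeta/2$.

\paragraph{4. Restoring the eliminated columns} We have $(\mc S_a+\zeta I)^{-1}\succeq\mc S_a-2\zeta I$, $2\zeta\|\widehat J_a\|\le\vartheta$ and $\zeta\ell'\le\eta w$. So (I1) gives
\begin{multline}\label{eq:s4}
c_a+n_+(\mc H_a(\Psi^G)-\zeta I)\\
\ge j-n_-(E_a)+n_+\big(\mc L(\widehat E_a+\zeta I,\,J_{2a}-2\vartheta I,\,\eta w;\,N^\top\Psi^G,Z_2\Psi^G)\big).
\end{multline}
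Since $Z_2N=0$, the matrices $N^\top\Psi^G$ and $Z_2\Psi^G$ are independent. The first is standard Gaussian, and the second is distributed as $\Gamma_2^{1/2}$ times a standard Gaussian matrix. Since $Z_1NN^\top Z_1^\top=\Gamma_1$, there is an orthogonal $O$ with $[Z_1N\ \ 0]=\Gamma_1^{1/2}O$. Define
\begin{align*}
\widetilde E_a&=O\big((\widehat E_a+\zeta I_d)\oplus0_j\big)O^\top=\Gamma_1^{1/2}(J_{1a}+\vartheta I)\Gamma_1^{1/2}+\zeta\,O(I_d\oplus0_j)O^\top,\\
\widetilde F_a&=\Gamma_2^{1/2}(J_{2a}-2\vartheta I)\Gamma_2^{1/2},
\end{align*}
where $\widetilde F_a$ is zero on the deleted coordinates.

Consider $\mc L(\widetilde E_a,\widetilde F_a,\eta w;G_1,\widetilde G_2)$, where the Gaussian matrices have $\ell$ columns. The last $j$ coordinates of $O^\top y$ occur only as multipliers of the last $j$ rows of $O^\top G_1$. Apply (I3). In an orthonormal basis for the $\ell'$-dimensional kernel of these rows, the remaining rows are again standard Gaussian. Therefore the right side of \eqref{eq:s4} has, jointly in $a$, the law of
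\[
n_+(\mc L(\widetilde E_a,\widetilde F_a,\eta w;G_1,\widetilde G_2))-n_-(E_a).
\]

The differences $\widetilde E_a-E_a$ and $\widetilde F_a-(F_a\oplus0)$ are $\eta$-small. For the norms, use \eqref{eq:e1}, the inequality $\|\Gamma_i^{1/2}-D_i\|\le\|\Gamma_i-D_i^2\|^{1/2}$ \cite[Theorem X.1.1]{Bha}, and the bound on $\Delta_a$. For the traces, use \eqref{eq:e2}, $\tr\Gamma_i\le6w$, $\zeta d\le\vartheta w$ and $\tr\Delta_a=1/\ell$. For the nuclear norms, use $\tr\Gamma_i\le4v+1/\ell+CK^2\delta w$ and $\|E_a\|_*,\|F_a\|_*\le4Kv$.

Lemma~\ref{lem:stable} and a union bound now give, for every nondecreasing $\varphi$,
\begin{multline}\label{eq:s5}
\E\varphi\big((\one\{c_a+n_+(\mc H_a(\Psi^G)-\zeta I)\ge r_a\})_a\big)\\
\ge\E\varphi\big((\one\{n_+(G^\top M_a^-G)\ge r_a\})_a\big)-CK^{-9}.
\end{multline}
Together with \eqref{eq:s2} and step 3, this proves (a).

\paragraph{5. Part (b)} Take $h=1$ and $r'=r-c_1$. By \eqref{eq:s5}, the matrix $\mc H(\Psi^G)$ has at least $r'$ eigenvalues above $\zeta$ with probability at least $1/(2K)$.

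Suppose $\ell'\ge K^3\zeta^{-2}$. Each eigenvalue of $\mc H(\Psi^G)$ is a $C\sqrt{K/\ell'}$-Lipschitz function of $\Psi^G$. By Gaussian concentration, it is likely that at least $r'$ eigenvalues exceed $\zeta/2$. By step 3 and \eqref{eq:s2}, it is likely that $n_+(\Omega^\top M\Omega)\ge r$.

Otherwise $\ell'\le K^{C_0}$. The block $(-\widehat E)\oplus(-\mc S)$ does not depend on $\Psi$, and by interlacing it has at least $r'-\ell'$ positive eigenvalues. So $n_+(\mc H(\Psi))\ge r'-\ell'$ for every $\Psi$, and \eqref{eq:s2} proves (b).

\paragraph{6. Part (c) and matrices of small rank} After appending Gaussian rows, we may assume that $n>\ell$ and that $V$ has exactly $\ell$ columns. Let $z$ be a unit vector orthogonal to them, and apply (a) to $M=VV^\top-tzz^\top$, which has rank $\ell+1$. As $t\downarrow0$, the probability that $G^\top M^-G\succ0$ tends to $1$. Since $\Omega^\top M\Omega\succ0$ forces $V^\top\Omega$ to be invertible, (c) follows.

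Finally, suppose the $M_a$ have rank at most $\ell$. On the event in (c),
\[
n_+(\Omega^\top M_a\Omega)=n_+(M_a)\ge n_+(G^\top M_a^-G).
\]
This proves (a) and (b) in the remaining case. \qed

\subsection{Proofs of Theorems~\ref{thm:angles}, \ref{thm:anglenorm}, \ref{thm:lowrank} and~\ref{thm:sv}}

Now $k$ is again the target rank. If $n_0\le\ell$, then by Theorem~\ref{thm:inertia}(c) both starting guesses recover the range of $A$ exactly, except with probability $\eps$. So assume $n_0>\ell$. In the bases $U$ and $V$, the computed subspaces are
\[
\mc Y=\range(TV^\top\Omega)\subset\R^{n_0},\qquad T=\Sigma^{2q+1}\ \text{(left)},\qquad T=\Sigma^{2q+2}\ \text{(right)}.
\]
For diagonal $H$ we have $n_+(H|_{\mc Y})=n_+(\Omega^\top M\Omega)$ with $M=VTHTV^\top$. Replacing $H$ by $H^\pm$ replaces $M$ by $M^\pm$. Put $\chi=\sqrt{(K+1)/(K-1)}$. Unless stated otherwise, $K=\max\{4/\eps,\log\ell\}$, so that $\chi<1+\eps$.

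\paragraph{1. Angles} Let $H_t=t^2I_k\oplus(-I)$. By the minimax principle, the tangent of the $j$th angle is less than $t$ exactly when $n_+(H_t|_{\mc Y})\ge j$. The matrices $H_t^-$ and $H_t^+$ are positive multiples of $H_{t/\chi}$ and $H_{\chi t}$. So \eqref{eq:two} proves Theorem~\ref{thm:angles}.

\paragraph{2. Computed singular values} Let $t>0$ not be a singular value of $A$, and put $H=\Sigma^2-t^2I$. Then $\sigma_j(\widehat A)>t$ exactly when $n_+(H|_{\mc Y})\ge j$. The negative entries of $H$ are at most $t^2$ in size, so
\[
H^-/(1-1/K)\succeq\Sigma^2-\chi^2t^2I,\qquad H^+/(1+1/K)\preceq\Sigma^2-\chi^{-2}t^2I .
\]
Now \eqref{eq:two} proves the first part of Theorem~\ref{thm:sv}.

\paragraph{3. Residuals} Let $\Lambda\succeq0$ be diagonal, and let $P_{\mc Y}$ be the orthogonal projector onto $\mc Y$. Let $x_1\ge x_2\ge\cdots$ be the singular values of $(I-P_{\mc Y})\Lambda$, padded with zeros, and let $y_j$ be their Gaussian counterparts. The choices $\Lambda=I_k\oplus0$, $\Sigma$ and $\Sigma_k\oplus0$ cover all the remaining statements.

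Let $t>0$ not be an entry of $\Lambda$. Put $H=\Lambda^2-t^2I$ and $M_t=VTH^{-1}TV^\top$. The number of $x_j$ above $t$ is $n_+(H|_{\mc Y^\perp})$. By (I2),
\[
n_+(H)-\ell+n_+(-\Omega^\top M_t\Omega)\le\#\{j:x_j>t\}\le n_+(H)-n_+(\Omega^\top M_t\Omega).
\]
For $G$ both inequalities are almost surely equalities. As in step 2, the inverse of $(H^{-1})^-$ is at most a positive multiple of $\Lambda^2-\chi^{-2}t^2I$, and the inverse of $(H^{-1})^+$ is at least a positive multiple of $\Lambda^2-\chi^2t^2I$. Put $r=n_+(H)-j+1$ and $r'=j+\ell-n_+(H)$. Then, almost surely and for $i\ge0$,
\begin{equation}\label{eq:imp}
\begin{aligned}
y_j\le t/\chi&\ \Rightarrow\ n_+(G^\top M_t^-G)\ge r,& n_+(\Omega^\top M_t\Omega)\ge r-i&\ \Rightarrow\ x_{j+i}\le t,\\
y_j>\chi t&\ \Rightarrow\ n_+(G^\top(-M_t)^-G)\ge r',\quad& n_+(-\Omega^\top M_t\Omega)\ge r'-i&\ \Rightarrow\ x_{j-i}>t,
\end{aligned}
\end{equation}
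where the last implication is for $i<j$. With $i=0$, Theorem~\ref{thm:inertia}(a) gives $x_j\approx_\eps y_j$. This completes Theorem~\ref{thm:sv}.

It remains to compare $\Phi(x)$ and $\Phi(y)$ for a symmetric gauge function $\Phi$ with $\Phi(e_1)=1$. By scaling $\Lambda$, it suffices to prove
\begin{equation}\label{eq:goal}
\Pb\{\Phi(x)\le1+C\eps\}\ge\Pb\{\Phi(y)\le1\}-C\eps,
\end{equation}
and the same inequality with $x$ and $y$ exchanged; we then rename $\eps$. Let $\beta=1+\eps$. Rounding the nonzero entries of $\Lambda$ to integer powers of $\beta$ changes every $x_j$ and $y_j$ by a factor of at most $\beta$. We assume that this has been done.

\paragraph{4. Large indices} Take $K=C\eps^{-3}\log2\ell$, and put $i_*=\lceil K^{C_0}\rceil$ and $j_*=\lceil4i_*/\eps\rceil$. Let $z_j$ be a median of $y_j$. Apply Theorem~\ref{thm:inertia}(b) and \eqref{eq:imp}, letting $t\downarrow\chi z_j$ and $t\uparrow z_j/\chi$. For $j>i_*$ we get
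\begin{equation}\label{eq:med}
x_{j+i_*}\le\chi z_j,\qquad x_{j-i_*}\ge z_j/\chi,
\end{equation}
except with probability $2/K$. The same holds for $y$, since $G$ satisfies Assumption~\ref{ass}.

Let $\mc Z$ be the set of nonincreasing nonnegative sequences that satisfy \eqref{eq:med} for all $j$ of the form $\lceil(1+\eps/4)^i\rceil$ in $(i_*,\ell/\eps]$, and that satisfy the interlacing inequalities $\sigma_{j+\ell}(\Lambda)\le x_j\le\sigma_j(\Lambda)$ for all $j$. By a union bound, each of $x$ and $y$ lies in $\mc Z$ with probability at least $1-\eps$. Any two members $x',y'$ of $\mc Z$ satisfy
\begin{equation}\label{eq:large}
x'_j\le\beta\,y'_{\lceil(1-\eps)j\rceil}\qquad\text{for all }j>j_* .
\end{equation}
Indeed, for $j\le\ell/\eps$ there is a grid point $g$ in $[(1-3\eps/4)j,(1-\eps/4)j]$, and then $x'_j\le x'_{g+i_*}\le\chi^2y'_{g-i_*}$. For $j>\ell/\eps$ we have $x'_j\le\sigma_j(\Lambda)\le y'_{j-\ell}$.

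\paragraph{5. Small indices} Let $\mc T$ be the set of numbers $\beta^{i+1/2}$ in $[\eps/(2j_*),4]$. For $t\in\mc T$, the rounding ensures that $|\Lambda^2-t^2I|\succeq\frac\eps3(\Lambda^2+t^2I)$. So the matrices $M_t$, indexed by the pairs $(j,t)$ with $j\le j_*$ and $t\in\mc T$, satisfy the hypotheses of Theorem~\ref{thm:inertia}(a) with $K=(j_*/\eps)^C$. This value of $K$ is allowed by \eqref{eq:s} when $C_*$ is large, and we use it from here on. By \eqref{eq:imp}, every nondecreasing $\varphi$ satisfies
\begin{equation}\label{eq:dom}
\E\varphi\big((\one\{x_j\le\chi t\})_{j,t}\big)\ge\E\varphi\big((\one\{y_j\le t/\chi\})_{j,t}\big)-\eps .
\end{equation}
The second line of \eqref{eq:imp}, applied with the function $1-\varphi(\one-\cdot)$, gives \eqref{eq:dom} with $x$ and $y$ exchanged.

Let $\varphi$ equal $1$ on the patterns that dominate $(\one\{y'_j\le t/\chi\})_{j,t}$ for some $y'\in\mc Z$ with $\Phi(y')\le1$. By \eqref{eq:dom}, with probability at least $\Pb\{\Phi(y)\le1\}-3\eps$ we have $x\in\mc Z$, and there is such a $y'$ for which $y_j'\le t/\chi$ implies $x_j\le\chi t$. Since $y_j'\le1$, we can choose the smallest $t\in\mc T$ with $t\ge\chi y_j'$. This gives $x_j\le\beta^2y'_j+\eps/j_*$ for $j\le j_*$. Combining with \eqref{eq:large},
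\[
x_j\le\frac\eps{j_*}\one\{j\le j_*\}+\beta^2y'_{\lceil(1-\eps)j\rceil}\qquad\text{for all }j .
\]
The first sequence on the right has gauge at most $\eps$. For the second,
\[
\sum_{j\le l}y'_{\lceil(1-\eps)j\rceil}\le\int_0^ly'_{\lceil(1-\eps)u\rceil}\,du\le\frac1{1-\eps}\sum_{j\le l}y'_j\qquad\text{for all }l .
\]
By Fan dominance \cite[Theorem IV.2.2]{Bha}, $\Phi(x)\le\eps+\beta^2/(1-\eps)$. This proves \eqref{eq:goal}, and the argument is symmetric in $x$ and $y$. Theorems~\ref{thm:anglenorm} and~\ref{thm:lowrank} follow. \qed

\end{document}
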